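\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{test}{Test}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Hel}{\mathcal{H}}
\newcommand{\mle}{\overline{\lambda}}
\newcommand{\pil}{\widehat{\lambda}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
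\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Testing for higher-order interaction:\\ Optimal sample sizes for log-linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how many observations are needed to decide whether the dependence of $n$ categorical random variables is explained by interactions of order at most $m$. For variables with $q$ levels and alternatives at total variation distance $\eps$, the answer is $(q^m+q^{n/2})/\eps^2$. In particular, Bartlett's hypothesis of no three-factor interaction needs about $q^2$ observations, while $q^{3/2}$ suffice if the variables are known to be pairwise independent. The upper bound is a special case of a general theorem: every log-linear model with a $0/1$ design, $D$ parameters and $K$ cells can be tested with about $(D+\sqrt K)/\eps^2$ observations, in polynomial time and without any assumption on the cell probabilities. The test is Pearson's, restricted to a set of cells which can be selected by an extension of Laplace's add-one rule.
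\end{abstract}

\tableofcontents

\section{Introduction and related work}

Categorical random variables $X_1,\dots,X_n$ have \emph{no interaction of order above $m$} if their joint probability function is a product of factors which involve at most $m$ variables each, or a limit of such products. We denote the set of these laws by $\E_m$. The case $m=1$ is independence, and $n=3$, $m=2$ is Bartlett's hypothesis of no three-factor interaction \cite{Bar35}. A law is in $\E_m$ exactly if it has the largest entropy among all laws with the same $m$-dimensional margins, cf.~\cite{Goo63}. In this sense $\E_m$ says that the dependence within $m$-tuples accounts for all dependence. We ask how much data is needed to test such a hypothesis against all laws at total variation distance $\eps$. Up to logarithmic factors, Theorems~\ref{thm:general} and~\ref{thm:interaction} show that
\begin{itemize}
\item for variables with $q$ levels, $(q^m+q^{n/2})/\eps^2$ observations are necessary and sufficient to test $\E_m$;
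\item $(D+\sqrt K)/\eps^2$ observations suffice for every log-linear model with a $0/1$ design, $D$ parameters and $K$ cells, hence for all hierarchical and all graphical models;
\item these sample sizes are attained by a test which runs in polynomial time.
\end{itemize}
The tables may be sparse, and the cell probabilities may be arbitrarily uneven or zero.

Our starting point is the \emph{distance multivariance} of B\"ottcher, Keller-Ressel and Schilling \cite{BKS19}, which detects dependence that is invisible in lower-dimensional margins, see also \cite{Boe17,SGB13}. Their test for dependence of order $n$ assumes that any $n-1$ of the variables are independent. Under this assumption multivariance vanishes exactly on $\E_{n-1}$. Without it, multivariance can be positive on $\E_{n-1}$ and zero outside, see Section~\ref{sec:examples}. Our results give the price of dropping the assumption: the necessary sample size rises from $q^{n/2}$ to about $q^{n-1}$, whichever statistic is used.

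Goodness of fit for log-linear models in large sparse tables is an old problem. Asymptotic null distributions are available under regularity conditions \cite{Hab77,Koe86}, and Markov bases give conditional tests of exact level \cite{DS98}. Neither approach provides power against all alternatives at a given distance; see \cite{BW18} for a review of this minimax point of view. Optimal sample sizes are known for a simple hypothesis \cite{Pan08}, for independence \cite{ADK15,DK16}, in several regimes for conditional independence \cite{CDKS18}, and for Bayesian networks of small degree \cite{ABCY23}. In all these models the joint law is an explicit function of its margins, and the proofs use this formula. For $\E_m$ with $m\ge2$ there is no such formula, and we are not aware of matching bounds even for Bartlett's hypothesis. A closer comparison is made in Section~\ref{sec:comparison}.

The test is easy to describe. Let $\mle$ be the maximum likelihood fit of the expected counts from one sample, and let $Y'$ be the counts of a second sample. We reject for large values of
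\begin{equation}\label{eq:S}
S=\sum_{x\in G}\frac{(Y'_x-\mle_x)^2-Y'_x}{\mle_x+K^{-1/2}}+\sum_{x\notin G}\big(Y'_x+\mle_x\big).
\end{equation}
Everything depends on the set $G$ of retained cells. A few cells in which $\mle$ is much too small can inflate Pearson's statistic, and these cells must be found although almost all cells are empty. We show in Theorem~\ref{thm:addone} that an add-one rule, which makes sense in every log-linear model, finds them. Theorem~\ref{thm:pilot} provides a substitute that can be computed in polynomial time.

For the lower bound we place about $q^m$ small copies of an arbitrary model of three-way independence with structural zeros on the boundary of $\E_m$. The parameters of different copies do not constrain each other, so a test has to spend observations on each copy. This is done in Section~\ref{sec:lower}. The tests are developed in Section~\ref{sec:stats}, examples follow in Section~\ref{sec:examples}, and the more technical proofs are collected in the supplement.

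\section{Preliminaries}\label{sec:prelim}

Let $\X$ be a set of $K\ge2$ cells. We identify vectors indexed by $\X$ with functions on $\X$, and we write $|\mu|=\sum_x|\mu_x|$ and $\mu(G)=\sum_{x\in G}\mu_x$. The letters $c,C$ denote positive constants which may change from line to line. They are absolute unless stated otherwise.

\begin{definition}
A \emph{design} is a map $a:\X\to\{0,1\}^D$ such that the space $V=\{x\mapsto\theta\cdot a(x):\theta\in\real^D\}$ has dimension $D$ and contains the constants. We set $s=\max_x\sum_ja_j(x)\le D$.

\smallskip a) The closure of $\{\ee^v:v\in V\}$ in $[0,\infty)^\X$ is a cone $\Cone$. The \emph{log-linear model} $\E$ consists of the probability vectors in $\Cone$.

\smallskip b) Let $d(p,\E)=\min_{p'\in\E}\frac12|p-p'|$ and $0<\eps\le1$. The \emph{optimal sample size} $N^*(\E,\eps)$ is the smallest number of iid observations from an unknown law $p$ for which some (randomized) test rejects with probability at most $1/3$ if $p\in\E$, and with probability at least $2/3$ if $d(p,\E)\ge\eps$.
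\end{definition}

The error probability $1/3$ can be lowered to $\alpha$ by a majority vote among $C\log(1/\alpha)$ repetitions.

For $\X=\{1,\dots,q\}^n$ let $V_m$ be the space of sums of functions of $m$ coordinates. It has a basis of indicator functions with $D=\sum_{j\le m}\binom nj(q-1)^j\le 2^nq^m$ and $s\le2^n$. The corresponding cone and model are $\Cone_m$ and $\E_m$.

A \emph{Poisson sample of size $N$} consists of a Poisson$(N)$ number of iid observations. Its cell counts $Y_x$ are independent Poisson variables with means $\lambda_x=Np_x$. Poisson samples of total size $N$ can be generated from $\lceil2N\rceil$ observations, except on an event of probability at most $1/N$.

We use Birch's theorem \cite{Bir63} in the form which includes the boundary, see \cite[Thm.~3.2]{CS04}: for every $Y\in[0,\infty)^\X$ the polytope
\begin{equation}\label{eq:polytope}
\Big\{\mu\in[0,\infty)^\X:\ \sum_x\mu_xa(x)=\sum_xY_xa(x)\Big\}
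\end{equation}
contains exactly one element $\mle$ of $\Cone$, and $\mle$ minimizes $\sum_x(\mu_x\log\mu_x-\mu_x)$ on \eqref{eq:polytope}. If $Y$ is a vector of counts, $\mle$ is the (extended) \emph{maximum likelihood fit}. Finally, $-\log u\ge1-u$ gives
\begin{equation}\label{eq:hel}
\Hel^2(\mu,\lambda):=\sum_x\big(\sqrt{\mu_x}-\sqrt{\lambda_x}\big)^2\le\sum_x\Big(\mu_x\log\frac{\mu_x}{\lambda_x}-\mu_x+\lambda_x\Big)=:I(\mu,\lambda).
\end{equation}

\section{Higher-order interaction and the cost of detecting it}\label{sec:theory}

\subsection{Interaction and distance multivariance}

We regard the levels as real numbers, so that the distance multivariance $M_\rho(X_1,\dots,X_n)$ of \cite{BKS19} is defined.

\begin{proposition}\label{prop:multi}
Let $p$ be the law of $(X_1,\dots,X_n)$, and suppose that any $n-1$ of the variables are independent. Then
\[
p\in\E_{n-1}\iff X_1,\dots,X_n\text{ are independent}\iff M_\rho(X_1,\dots,X_n)=0.
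\]
\end{proposition}
\begin{proof}
The product of the one-dimensional margins lies in $\E_{n-1}$ and has the same $(n-1)$-dimensional margins as $p$. So the first equivalence follows from the uniqueness in Birch's theorem. The second one is \cite[Thm.~3.4]{BKS19}.
\end{proof}

\subsection{The optimal sample size}

\begin{theorem}[All log-linear models]\label{thm:general}
Let $\E$ be a log-linear model with $D$ parameters on $K$ cells.

\smallskip\textup{a)} We have $N^*(\E,\eps)\le C\big(D\log(2s/\eps)+\sqrt K\big)/\eps^2$.

\smallskip\textup{b)} There is a test with error probabilities at most $1/3$ which uses $C(D+\sqrt K)\log^5(2K/\eps)/\eps^2$ observations and runs in time polynomial in $K$ and $1/\eps$.

\smallskip\textup{c)} If $D\le K/100$ and $\eps\le1/120$, then $N^*(\E,\eps)\ge c\sqrt K/\eps^2$.
\end{theorem}

\begin{theorem}[Interactions of order above $m$]\label{thm:interaction}
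Let $1\le m<n$. There are constants $c,C$, depending only on $n$, such that for all $q\ge C$ and $\eps\le c$
\[
\frac c{\eps^2}\Big(\frac{q^m}{\log^{m+13}(q/\eps)}+q^{n/2}\Big)\le N^*(\E_m,\eps)\le\frac C{\eps^2}\Big(q^m\log\frac1\eps+q^{n/2}\Big).
\]
\end{theorem}

\begin{remark}
a) In the setting of Theorem~\ref{thm:general}.c), the order $\sqrt K/\eps^2$ is exact as soon as $D\log(2s/\eps)\le\sqrt K$. Every such model is then as easy to test as the uniform distribution.

\smallskip b) For $n=3$ and fixed small $\eps$, independence needs $q^{3/2}$ observations, conditional independence needs $q^{7/4}$, see \cite{CDKS18}, and Bartlett's hypothesis needs $q^2$ up to logarithms. The last two models both have order $q^2$ parameters. Thus the term $D$ in Theorem~\ref{thm:general} cannot be replaced by a smaller power of $D$ in general, although particular models need less.

\smallskip c) If any $n-1$ variables are known to be independent, a test of $\E_1$ also tests $\E_{n-1}$, by Proposition~\ref{prop:multi}. This knowledge saves a factor of about $q^{n/2-1}$.

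\smallskip d) The lower bound is unbounded in $q$, so some restriction on the ranges of the variables cannot be avoided; compare \cite{SP20}. We do not determine the exact power of the logarithm, and no constants have been optimized.
\end{remark}

The upper bound in Theorem~\ref{thm:interaction} is a special case of Theorem~\ref{thm:general}.a). Parts a) and b) of that theorem are proved in Section~\ref{sec:tests}.

\subsection{Lower bounds}\label{sec:lower}

We compare two mixtures of Poisson samples. For a set $F$ of triples $f=(f_1,f_2,f_3)$, a function on $F$ is called \emph{additive} if it has the form $A_1(f_1)+A_2(f_2)+A_3(f_3)$. The next two lemmas are of a standard kind, and their proofs are given in the supplement.

\begin{lemma}\label{lem:reduction}
Let $\lambda^0,\lambda^1$ be random vectors in $[0,\infty)^\X$, and let $P^i$ be the law of counts which, given $\lambda^i$, are independent Poisson variables with means $\lambda^i_x$. Let $M\ge100$. Suppose that $P^0$ and $P^1$ have total variation distance at most $0.1$, and that each of the events
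\[
\{|\lambda^0|\ge M,\ \lambda^0\in\Cone\},\qquad\{|\lambda^1|\ge M,\ |\lambda^1-\ee^v|\ge2\eps|\lambda^1|\text{ for all }v\in V\}
\]
has probability at least $0.95$. Then $N^*(\E,\eps)>M/2$.
\end{lemma}

\begin{lemma}\label{lem:tools}
\textup{a)} Let $V'\subset\real^k$ be a subspace of dimension at most $k/100$, and let $\sigma$ be uniform on $\{\pm1\}^k$. With probability at least $1-\ee^{-k/20}$, every $v\in V'$ satisfies $\sigma_jv_j\le0$ for at least $k/4$ indices $j$.

\smallskip\textup{b)} For $0<\alpha\le1/2$ and every integer $r\ge1$ there are random variables $U_0\in[0,r^4/\alpha]$ and $U_1\in[1,r^4/\alpha]$ with the same first $r$ moments, such that $\Pp(U_0\ne0)\le8\alpha$ and $\Ee U_0\le8$.

\smallskip\textup{c)} Given a random $y$ with $|y|\le\gamma\le1$, consider $b$ independent Poisson counts with means $\nu(1+\chi_jy)$, where the signs $\chi_j$ are fixed and $b\nu\gamma^2\le1$. Two laws of $y$ with the same first $r$ moments yield laws of the counts at total variation distance at most $(r!)^{-1/2}$.

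\smallskip\textup{d)} There is $\beta\in(0,1)$ with the following property. For every multiple $t$ of $300$ with $\beta t\ge2$ there is a set $F$ of $t$ triples in $\{1,\dots,t/300\}^3$ such that every real function on at most $\beta t$ elements of $F$ extends to an additive function.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}.\textup{c)}]
We use the alternatives of \cite{Pan08}. Let $\eta=12\eps$, $N=\sqrt K/(4\eta^2)$, $\lambda^0_x=N/K$ and $\lambda^1_x=(1+\eta\sigma_x)N/K$ with iid random signs $\sigma_x$. The $\chi^2$-divergence of $P^1$ from $P^0$ is $\cosh^K(N\eta^2/K)-1\le\ee^{1/32}-1$, so their total variation distance is less than $0.1$. Lemma~\ref{lem:tools}.a), applied to $v-\log(N/K)\in V$, shows that with probability at least $0.95$ we have $|\lambda^1-\ee^v|\ge\eta N/4\ge2\eps|\lambda^1|$ for all $v\in V$. Now use Lemma~\ref{lem:reduction} with $M=N/2$.
\end{proof}

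The term $q^m$ comes from the following embedding. It is related to the universality of three-way tables due to De Loera and Onn \cite{DO06}. Here we need nearly $q^m$ unrelated copies of a given system, with a bounded number of cells for each of its triples.

\begin{proposition}\label{prop:embed}
Let $2\le m<n$, let $F\subset\{1,\dots,t\}^3$ have $t$ elements, and put $g=\lfloor q/(3mt)\rfloor^m$ and $b=6\cdot2^{m-2}$. There are disjoint blocks $\Omega_{k,f}\subset\{1,\dots,q\}^n$, $k=1,\dots,g$, $f\in F$, of $b$ cells each, and signs $\chi(x)=\pm1$ with sum zero on each block, such that the following holds.

\smallskip\textup{a)} For all $v\in V_m$ and all $k$, the function $v_k(f):=\frac1b\sum_{x\in\Omega_{k,f}}\chi(x)v(x)$ is additive on $F$.

\smallskip\textup{b)} If $w_{k,f}\ge0$ and $\theta_1,\dots,\theta_g$ are additive on $F$, then the vector which equals $w_{k,f}\,\ee^{\chi(x)\theta_k(f)}$ on $\Omega_{k,f}$ and vanishes outside the blocks belongs to $\Cone_m$.
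\end{proposition}

\begin{proof}
We first construct one copy. Index the three positions of a triple by $\mathbb Z_3$, and let $\Gamma$ be the set of all
\[
z=(z_1,\dots,z_{m+1})=\big(u,(j,l),f,z_4,\dots,z_{m+1}\big)
\]
with $f\in F$, $j\in\mathbb Z_3$, $l=f_j$, $u\in\{j,j+1\}$ and $z_4,\dots,z_{m+1}\in\{\pm1\}$. The $b$ points with a given $f$ form a block. Put $\chi(z)=\pm z_4\cdots z_{m+1}$, with the plus sign if $u=j$.

A function $\omega$ on $\Gamma$ is orthogonal to all functions of $m$ coordinates if, and only if, it sums to zero on every axis-parallel line. A line which meets $\Gamma$ and has a direction other than the third contains exactly two points of $\Gamma$. They lie in one block and have opposite signs, and these lines connect each block. So $\omega$ sums to zero on all these lines exactly if $\omega(z)=\chi(z)\omega'(f)$ for some $\omega'$. The sign $\chi$ is constant on lines in the third direction, so these give the conditions $\sum_{f:f_j=l}\omega'(f)=0$. They say that $\omega'$ is orthogonal to the additive functions. Taking orthogonal complements, a function on $\Gamma$ is a sum of functions of $m$ coordinates exactly if its signed block averages are additive.

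Now let $Q=\lfloor q/(3mt)\rfloor$. Index the copies by $k\in\{1,\dots,Q\}^m$ and put $k_{m+1}=k_1+\dots+k_m$. Copy $k$ consists of the cells with
\[
x_i=(k_i,z_i)\ \text{ for }i\le m+1,\qquad x_i=1\ \text{ for }i>m+1,\qquad z\in\Gamma.
\]
Each pair $(k_i,z_i)$ has at most $mQ\cdot3t\le q$ possible values, which we identify with levels. Let $\Omega$ be the union of the copies. Any $m$ of the numbers $k_1,\dots,k_{m+1}$ determine $k$, so no line meets two copies. Hence a function $v$ on $\Omega$ extends to an element of $V_m$ exactly if all $v_k$ are additive. This proves a).

The set $\Omega$ is the zero set of the non-negative function
\[
\psi(x)=(k_1+\dots+k_m-k_{m+1})^2+\One_{\{u\notin\{j,j+1\}\}}+\One_{\{l\ne f_j\}}+\sum_{i=1}^n\One_{\{x_i\text{ is an unused level}\}},
\]
where $k_i,z_i$ are read off from $x_i$ and are chosen arbitrarily on unused levels. Expanding the square shows $\psi\in V_2\subset V_m$. If all $w_{k,f}$ are positive, the vector in b) is $\ee^v\One_\Omega$ for some $v\in V_m$, and this is the limit of $\ee^{v-\tau\psi}$ as $\tau\to\infty$. The general case follows since $\Cone_m$ is closed.
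\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:interaction}]
Constants may depend on $n$. The term $q^{n/2}/\eps^2$ follows from Theorem~\ref{thm:general}.c), and this settles $m=1$. Let $m\ge2$ and $\Lambda=\log(q/\eps)$, and choose $r\le C\log q$ with $q^n(r!)^{-1/2}\le1/20$.

\smallskip\emph{Step 1: Fixed distance.} We adapt the moment matching used for support sizes in \cite{VV11,WY19}. Take $F$ from Lemma~\ref{lem:tools}.d), where $t$ is a large multiple of $\log q$, rounded to a multiple of $300$. Take $U_0,U_1$ from Lemma~\ref{lem:tools}.b) with $\alpha=\beta/16$, and put $W=r^4/\alpha$ and $\nu=1/(bW)$. For $i=0,1$ define
\[
\lambda^i_x=\nu\,w_{k,f}\big(1+\tfrac12\sigma_{k,f}\chi(x)\big),\qquad x\in\Omega_{k,f},
\]
and $\lambda^i_x=0$ elsewhere. Here the $w_{k,f}$ are copies of $U_i$, the $\sigma_{k,f}$ are random signs, and all of them are independent.

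The total count of a block is Poisson with mean $w_{k,f}/W\in[0,1]$. Given this count, its allocation to the cells does not depend on $w_{k,f}$. Lemma~\ref{lem:tools}.c), used for a single count, shows that $P^0$ and $P^1$ have distance at most $gt(r!)^{-1/2}\le1/20$. By Chebyshev's inequality, $gt/2\le\sum w_{k,f}\le9gt$ with probability at least $1-32W/(gt)$, which tends to $1$ as $q\to\infty$.

For $i=0$, with probability at least $1-g\ee^{-\beta t/6}$ no copy has more than $\beta t$ non-zero weights. On these triples the function $f\mapsto\sigma_{k,f}\artanh\frac12$ agrees with an additive function. Since $1+\chi y=\sqrt{1-y^2}\,\ee^{\chi\artanh y}$, Proposition~\ref{prop:embed}.b) gives $\lambda^0\in\Cone_m$.

For $i=1$ all weights are at least $1$. If $|\lambda^1_x-\ee^{v(x)}|<\nu/2$ on the whole block $\Omega_{k,f}$, then $\sigma_{k,f}v_k(f)>0$. The additive functions form a space of dimension at most $t/100$. By Proposition~\ref{prop:embed}.a) and Lemma~\ref{lem:tools}.a), with probability at least $1-g\ee^{-t/20}$ we have $|\lambda^1-\ee^v|\ge\nu gt/8$ for all $v\in V_m$. Since $|\lambda^i|=\nu b\sum w_{k,f}$, Lemma~\ref{lem:reduction} with $M=gt/(2W)$ yields
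\begin{equation}\label{eq:step1}
N^*(\E_m,\eps)\ge c\,q^m/\log^{m+3}q\qquad\text{for }\eps\le1/(144b).
\end{equation}

\smallskip\emph{Step 2: Small distance.} We make the model impose an inequality on one parameter of each copy. This resembles testing an orthant, cf.~\cite{BCG18}. Let $J=\lceil2\log_2(q/\eps)\rceil$. Up to a relabelling of the entries, $F$ consists of the \emph{chain}
\[
(0,0,0),\qquad(2^j,0,2^j),\ (0,2^j,2^j)\ \ (0\le j\le J),\qquad(2^j,2^j,2^{j+1})\ \ (0\le j<J),
\]
and of $f'=(1,0,0)$ and $f''=(2^J,0,0)$. Thus $t=3J+5$. The additive function $\vartheta(f_1+f_2-f_3)$ vanishes on the chain and takes the values $\vartheta$ at $f'$ and $2^J\vartheta$ at $f''$. Conversely, for every additive $\theta$ and $\delta>0$,
\begin{equation}\label{eq:chain}
|\theta|\le\delta\text{ on the chain and }\theta(f')\ge5\delta\quad\implies\quad\theta(f'')>0.
\end{equation}
Indeed, put $d_j=A_1(2^j)-A_1(0)$. For $u=2^j$ we have
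\[
d_{j+1}-2d_j=\theta(2u,0,2u)-\theta(u,u,2u)+\theta(0,u,u)-\theta(u,0,u)\ge-4\delta.
\]
Since $d_0=\theta(f')-\theta(0,0,0)\ge4\delta$, we get $d_J\ge4\delta$ and $\theta(f'')=d_J+\theta(0,0,0)>0$.

Put $\eta=160tb\eps$, $\gamma=32r^4\eta$ and $\nu=1/(b\gamma^2)$, and assume for now that $\gamma\le1/2$ and $q\ge30mt$. Take $U_0,U_1$ with $\alpha=1/16$. For $i=0,1$ let $y_1,\dots,y_g$ be iid copies of $\eta(1-2U_{1-i})$. Then $|y_k|\le\gamma$. Moreover $y_k\le-\eta$ if $i=0$, and $\Pp(y_k=\eta)\ge1/2$ if $i=1$. On copy $k$ define
\[
\lambda^i_x=\begin{cases}
\nu&\text{on the blocks of the chain},\\
\nu(1+\chi(x)y_k)&\text{on }\Omega_{k,f'},\\
\nu&\text{on }\Omega_{k,f''}\cap\{\chi=-1\},\\
\nu\,\One_{\{i=0\}}\exp(2^{J+1}\artanh y_k)&\text{on }\Omega_{k,f''}\cap\{\chi=1\},
\end{cases}
\]
and $\lambda^i_x=0$ elsewhere. Proposition~\ref{prop:embed}.b) with $\vartheta=\artanh y_k$ gives $\lambda^0\in\Cone_m$. The cells of the last line have total intensity at most $q^n\eps^{-2}\exp(-2^J\eps)\le1/20$. By Lemma~\ref{lem:tools}.c), $P^0$ and $P^1$ therefore have distance at most $1/20+g(r!)^{-1/2}\le0.1$.

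Let $i=1$, $y_k=\eta$ and $v\in V_m$, and suppose that $|\lambda^1_x-\ee^{v(x)}|\le\nu\eta/20$ on all of copy $k$. Since $\eta\le1/64$, we get $|v-\log\lambda^1|\le\delta:=\eta/19$ on the blocks of the chain and of $f'$. Thus $|v_k|\le\delta$ on the chain and $v_k(f')\ge\eta-\delta\ge5\delta$. On the other hand, $v_k(f'')<0$, which contradicts \eqref{eq:chain}. With probability at least $1-\ee^{-g/8}$ we have $y_k=\eta$ in at least $g/4$ copies, and then
\[
|\lambda^1-\ee^v|\ge g\nu\eta/80=2\eps\,gtb\nu\qquad\text{for all }v\in V_m.
\]
As $gtb\nu/2\le|\lambda^i|\le gtb\nu$ and $g\ge100$, Lemma~\ref{lem:reduction} gives $N^*(\E_m,\eps)>gt/(4\gamma^2)\ge c\,q^m/(\Lambda^{m+9}\eps^2)$.

\smallskip\emph{Step 3: The remaining cases.} If $\gamma>1/2$, then $\eps\ge c\Lambda^{-5}$ and the claim follows from \eqref{eq:step1}. If $q<30mt$, then $q^m\le C\Lambda^m$ and the claim follows from the bound $c\,q^{n/2}/\eps^2$.
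\end{proof}

\subsection{Comparison with \cite{ADK15} and \cite{ABCY23}}\label{sec:comparison}

Acharya, Daskalakis and Kamath \cite{ADK15} test a composite hypothesis in two steps. They estimate $p$ in $\chi^2$-divergence as if the hypothesis were true, and they check the estimate with a bias-corrected Pearson statistic on $C\sqrt K/\eps^2$ new observations. We follow this plan, and the first sum in \eqref{eq:S} and its variance calculation are essentially theirs. The choice of divergence matters: to tolerate an error of order $\eps^2$ in squared Hellinger distance or in relative entropy, the second step would need nearly $K$ observations \cite{DKW18}.

Arora \emph{et al.}\ \cite{ABCY23} carry out the first step for Bayesian networks by multiplying smoothed estimates of conditional probabilities. They also show that an estimate inside the model can be accurate in $\chi^2$-divergence, at this cost, only after some cells have been discarded. Our contribution to the upper bound is a solution of the first step for every log-linear model, where no factorization into conditional probabilities is available.

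\section{Statistical properties of the pruned Pearson statistic}\label{sec:stats}

\subsection{An add-one rule for log-linear models}

Let $Y$ be the counts of a Poisson sample of size $N$, and let $T=\sum_xY_xa(x)$ be the sufficient statistic. For $t\in\mathbb Z^D$ put
\[
Z(t)=\sum_y\prod_x\frac1{y_x!},
\]
where the sum runs over the finitely many count vectors $y$ with $\sum_xy_xa(x)=t$.

\begin{definition}
The \emph{add-one estimator} of $\lambda_x=Np_x$ is $\pil_x=Z(T)/Z(T+a(x))$.
\end{definition}

\begin{theorem}\label{thm:addone}
Let $p\in\E$ be strictly positive and $B_0=D\log\big(\ee(1+sN/D)\big)$. Then
\[
\Ee\sum_x\lambda_x\Big(\sqrt{\lambda_x/\pil_x}-1\Big)^2\le B_0\qquad\text{and}\qquad\Ee\,\Hel^2(\mle,\lambda)\le B_0.
\]
\end{theorem}

\begin{remark}
a) If $\pil_x$ is much smaller than $\lambda_x$, the summand is about $\lambda_x^2/\pil_x$. Underestimation is therefore controlled as in the $\chi^2$-divergence.

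\smallskip b) For the saturated model $\pil_x=Y_x+1$ is Laplace's rule, whose $\chi^2$-risk is studied in \cite{KOPS15}. The related ratio $Z(T-a(x))/Z(T)$ is the well-known conditional expectation of $Y_x$ given $T$, see e.g.~\cite{Man17}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:addone}]
Write $\lambda_x=\ee^{\theta\cdot a(x)}$. Then $\pi(t):=\Pp(T=t)=\ee^{-N+\theta\cdot t}Z(t)$, so that
\[
r_x:=\frac{\lambda_x}{\pil_x}=\frac{\pi(T+a(x))}{\pi(T)}\qquad\text{and}\qquad\Ee r_x=\sum_{t:\pi(t)>0}\pi(t+a(x))\le1.
\]
Since $(\sqrt r-1)^2\le r-1-\log r$, we get $\Ee(\sqrt{r_x}-1)^2\le\Ee(-\log r_x)$. Size-biasing a Poisson variable adds one to it, hence $\mu_x(t):=\Ee(Y_x\mid T=t)=\lambda_x\pi(t-a(x))/\pi(t)$. Shifting the summation index and using $\Ee\mu_x(T)=\lambda_x$, we obtain
\[
\sum_x\lambda_x\Ee(-\log r_x)=\sum_x\sum_t\pi(t)\,\mu_x(t)\log\frac{\mu_x(t)}{\lambda_x}=\Ee\,I(\mu(T),\lambda).
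\]
Fix $t$ with $\pi(t)>0$ and put $u_x=\mu_x(t)/\lambda_x$. With the convention $0^0=1$, Jensen's inequality gives
\[
\prod_xu_x^{\mu_x(t)}\le\Ee\Big(\prod_xu_x^{Y_x}\Bigm|T=t\Big)\le\frac1{\pi(t)}\,\Ee\prod_xu_x^{Y_x}=\frac1{\pi(t)}\exp\sum_x\big(\mu_x(t)-\lambda_x\big).
\]
This means $I(\mu(t),\lambda)\le-\log\pi(t)$, so $\Ee\,I(\mu(T),\lambda)$ is at most the entropy of $T$. The entropy of a non-negative integer variable with mean $u$ is at most $\log(\ee(1+u))$, and $\sum_j\Ee T_j\le sN$. By subadditivity and concavity, the entropy of $T$ is at most $B_0$. This proves the first bound.

On the polytope \eqref{eq:polytope}, which contains $\mu(T)$, the function $I(\,\cdot\,,\lambda)$ differs from $\sum_x(\mu_x\log\mu_x-\mu_x)$ by a constant. Therefore $I(\mle,\lambda)\le I(\mu(T),\lambda)$, and the second bound follows from \eqref{eq:hel}.
\end{proof}

\subsection{Pruning Pearson's statistic}

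Given any \emph{pilot estimate} $\pil\in(0,\infty]^\X$, we define $S$ by \eqref{eq:S} with
\[
G=\{x:\pil_x\le6\mle_x\},
\]
where $Y'$ are the counts of a new Poisson sample of size $N$. We measure the quality of the pilot by
\[
L(\pil)=\sum_x\lambda_x\,\varrho(\lambda_x/\pil_x),\qquad\varrho(r)=\One_{\{r<1/3\}}+r\One_{\{r>3\}}\le6(\sqrt r-1)^2.
\]

\begin{proposition}\label{prop:pearson}
There is a constant $C_0$ with the following property. Let $p$ be any law, let $\mle\in\Cone$ and $\pil$ be fixed, let $B\ge0$ and put $A=C_0(B+\sqrt K)$.

\smallskip\textup{a)} If $L(\pil)+\Hel^2(\mle,\lambda)\le B$, then $\Pp(S>A)\le1/10$.

\smallskip\textup{b)} If $N\,d(p,\E)^2\ge5A$, then $\Pp(S\le A)\le1/10$.
\end{proposition}

\begin{proof}
Put $d_x=\mle_x+K^{-1/2}$ and $h_x=(\lambda_x^{1/2}-\mle_x^{1/2})^2$. The numerator in \eqref{eq:S} has mean $(\lambda_x-\mle_x)^2$ and variance $2\lambda_x^2+4\lambda_x(\lambda_x-\mle_x)^2$. Hence
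\[
M:=\Ee S=\sum_{x\in G}\frac{(\lambda_x-\mle_x)^2}{d_x}+\sum_{x\notin G}(\lambda_x+\mle_x).
\]
From $\lambda_x^2\le2\mle_x^2+2(\lambda_x-\mle_x)^2$ we get $W:=\sum_{x\in G}\lambda_x^2/d_x^2\le2K+2\sqrt KM$, and so
\begin{equation}\label{eq:var}
\Var S\le2W+4\sqrt WM+M\le11K^{1/4}\big(M+\sqrt K\big)^{3/2}.
\end{equation}

a) Let $r_x=\lambda_x/\pil_x$. If $x\notin G$, then $r_x<1/3$ or $\mle_x<\lambda_x/2$. Thus $\lambda_x\le\lambda_x\varrho(r_x)+12h_x$ and
\[
\lambda_x+\mle_x\le3\lambda_x+2h_x\le3\lambda_x\varrho(r_x)+38h_x.
\]
If $x\in G$, then $\mle_x>0$ and $\lambda_x/\mle_x\le6r_x$. In the case $\lambda_x\le18\mle_x$ we have
\[
(\lambda_x-\mle_x)^2/\mle_x=h_x\big(1+(\lambda_x/\mle_x)^{1/2}\big)^2\le28h_x.
\]
Otherwise $r_x>3$, and the left-hand side is at most $\lambda_x^2/\mle_x\le6\lambda_x\varrho(r_x)$. Altogether $M\le38B$. For large $C_0$ we get $M+\sqrt K\le A/2$, and \eqref{eq:var} and Chebyshev's inequality give $\Pp(S>A)\le CC_0^{-1/2}$.

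\smallskip b) Write $\mle=up'$ with $u\ge0$ and $p'\in\E$, and let $\beta=\sum_x\sqrt{p_xp'_x}$. By the Cauchy--Schwarz inequality $\frac14|p-p'|^2\le1-\beta^2$, so
\[
\Hel^2(\mle,\lambda)=N+u-2\beta\sqrt{Nu}\ge N(1-\beta^2)\ge5A.
\]
We always have $h_x\le\lambda_x+\mle_x$. According to whether $\max(\lambda_x,\mle_x)$ exceeds $K^{-1/2}$ or not, we also have $h_x\le2(\lambda_x-\mle_x)^2/d_x$ or $h_x\le K^{-1/2}$. Hence $5A\le2M+\sqrt K$ and $M\ge2A$. Now \eqref{eq:var} gives $\Pp(S\le A)\le4\Var S/M^2\le CC_0^{-1/2}$.
\end{proof}

\subsection{A pilot estimate in polynomial time}

We know of no efficient way to compute the add-one estimator in general. For three-way tables it is NP-complete even to decide whether $Z(t)>0$, see \cite{IJ94}. The following theorem supplies another pilot, at the cost of logarithmic factors. It is proved in the supplement.

\begin{theorem}\label{thm:pilot}
Let $N\ge C$. From $C\log N$ Poisson samples of size $N$ one can compute, in time polynomial in $K$ and $N$, a vector $\pil\in(0,\infty]^\X$ with the following property. If $p\in\E$ is strictly positive, then with probability at least $0.95$
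\[
\lambda_x/3\le\pil_x\le3\lambda_x\ \text{ whenever }\pil_x<\infty,\qquad\text{and}\qquad L(\pil)=\sum_{x:\pil_x=\infty}\lambda_x\le C_1D\log^4(KN).
\]
\end{theorem}

\subsection{Two tests for a log-linear model}\label{sec:tests}

\begin{test}\label{test1}
Draw two Poisson samples of size $N$. Compute $\mle$ and the add-one estimator $\pil$ from the first, and $S$ from the second. Reject $H_0:p\in\E$ if
\[
S>C_0\big(70B_0+\sqrt K\big).
\]
\end{test}

\begin{test}\label{test2}
Proceed as in Test~\ref{test1}, but take $\pil$ from Theorem~\ref{thm:pilot}, using further samples. Reject $H_0$ if
\[
S>C_0\big(C_1D\log^4(KN)+20B_0+\sqrt K\big).
\]
\end{test}

Neither test depends on $\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:general}.\textup{a)} and \textup{b)}]
Let $p\in\E$ be strictly positive. For the add-one estimator, Theorem~\ref{thm:addone} gives $\Ee[L(\pil)+\Hel^2(\mle,\lambda)]\le7B_0$. By Markov's inequality and Proposition~\ref{prop:pearson}.a), Test~\ref{test1} rejects with probability at most $1/5$. The same holds for Test~\ref{test2}, by Theorem~\ref{thm:pilot} and since $\Pp(\Hel^2(\mle,\lambda)>20B_0)\le0.05$. The rejection probability is continuous in $p$ and the strictly positive laws are dense in $\E$, so the bound holds on all of $\E$.

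If $d(p,\E)\ge\eps$, Proposition~\ref{prop:pearson}.b) shows that either test rejects with probability at least $9/10$, provided that $N\eps^2$ is at least five times its critical value. For $0<\delta\le1$ we have $B_0\le D\log(\ee/\delta)+\delta sN$. With $\delta=\eps^2/(700C_0s)$ we see that $N=C(D\log(2s/\eps)+\sqrt K)/\eps^2$ suffices for Test~\ref{test1}. For Test~\ref{test2} we can take $N=C(D\log^4(2K/\eps)+\sqrt K)/\eps^2$, and $C\log N$ samples of this size are used. Passing from Poisson samples to a fixed number of observations keeps both errors below $1/3$.

Finally, $\mle$ solves a convex program on \eqref{eq:polytope}, and it can be approximated within $\ell^1$-distance $1$ in polynomial time. Such an error changes $\Hel(\mle,\lambda)$ by at most $1$. The proof of Proposition~\ref{prop:pearson} uses $\mle\in\Cone$ only to bound this quantity from below, so only the constants are affected.
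\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Three coins}

For $0/1$-valued variables with means $p_i$ one has $\ee^{\ii tX_i}-\Ee\ee^{\ii tX_i}=(X_i-p_i)(\ee^{\ii t}-1)$. So $M_\rho(X_1,X_2,X_3)$ is a positive multiple of $|\Ee\prod_i(X_i-p_i)|$. Every law in $\E_2$ satisfies Bartlett's equation
\[
p_{000}\,p_{110}\,p_{011}\,p_{101}=p_{010}\,p_{100}\,p_{001}\,p_{111}.
\]
Bernstein's coins, where $X_1,X_2$ are independent fair coins and $X_3=X_1+X_2\bmod2$, have positive multivariance and violate the equation. This agrees with Proposition~\ref{prop:multi}. Without pairwise independence the two criteria differ, as is known for additive and multiplicative interaction in general \cite{Dar74}.
\begin{itemize}
\item Let $X_1=X_2=X_3$ have mean $1/3$. The law is in $\E_2$, but $\Ee\prod_i(X_i-p_i)=2/27$.
\item Let $X_3$ be fair, and let $(X_1,X_2)$ take the values $00,01,10,11$ with probabilities $(3,1,1,3)/8$ given $X_3=0$, and $(4,0,2,2)/8$ given $X_3=1$. In both cases $X_1$ has conditional mean $1/2$ and the conditional covariance is $1/8$. So the multivariance vanishes, but Bartlett's equation fails.
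\end{itemize}

\subsection{Two-way tables}

For independence in a two-way table with row sums $R_i$, column sums $R'_j$ and total $M\ge1$, we have $Z(T)=M!/(\prod_iR_i!\prod_jR'_j!)$. Hence
\[
\pil_{ij}=\frac{(R_i+1)(R'_j+1)}{M+1},\qquad\mle_{ij}=\frac{R_iR'_j}M.
\]
The set $G$ consists of the cells whose row and column are both non-empty. In this case the pruning of Test~\ref{test1} is the familiar deletion of empty rows and columns.

\appendix
\renewcommand{\thesection}{S}
\section{Supplement: Proofs and auxiliary results}

\subsection{Proofs for Section~\ref{sec:theory}}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Suppose that $N^*\le M/2$. Given $\lambda^i$ and the total count, the observations in random order are iid with law $\lambda^i/|\lambda^i|$. On the events of the lemma this law is in $\E$ for $i=0$, and at distance at least $\eps$ from $\E$ for $i=1$. On these events, Chebyshev's inequality shows that there are at least $M/2$ observations with probability at least $0.96$. Applying an optimal test to the first $N^*$ of them, we distinguish $P^0$ from $P^1$ with a sum of error probabilities of at most $2(1/3+0.05+0.04)<0.9$. This is impossible at total variation distance $0.1$.
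\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tools}]
a) The sets $\{j:v_j>0\}$, $v\in V'$, form a class of VC-dimension at most $k/100$. By Sauer's lemma there are at most $(100\ee)^{k/100}$ of them. By Hoeffding's inequality, $\sigma$ agrees with a fixed sign pattern in more than $3k/4$ places with probability at most $\ee^{-k/8}$. The product of the two bounds is at most $\ee^{-k/20}$.

\smallskip b) The divided difference at the $r+2$ nodes $0,\alpha,1^4,\dots,r^4$ is a signed measure with alternating signs which annihilates all polynomials of degree at most $r$. Normalize it to have weight $1$ at $0$. The weight at $j^4$ has modulus
\[
\frac\alpha{j^4-\alpha}\prod_{i\le r,\,i\ne j}\Big|1-\frac{j^2}{i^2}\Big|^{-1}\Big(1+\frac{j^2}{i^2}\Big)^{-1}\le\frac{2\alpha}{j^4}\cdot2\cdot2^{1-j}=\frac{8\alpha}{2^jj^4}.
\]
Here we used $\prod_{i\ge1,\,i\ne j}|1-j^2/i^2|=1/2$, which follows from the product formula for the sine. Let $\alpha U_0$ and $\alpha U_1$ be distributed according to the normalized positive and negative parts. These parts have the same mass, which is at least $1$. The node $0$ belongs to the first and the node $\alpha$ to the second, and all claims follow.

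\smallskip c) Let $L_y$ be the likelihood ratio with respect to $y=0$. Under $y=0$ we have $\Ee L_yL_{y'}=\ee^{b\nu yy'}$. If $\Delta_k$ is the difference of the $k$th moments, the squared $L^2$-distance of the two mixed likelihood ratios is $\sum_{k>r}(b\nu)^k\Delta_k^2/k!\le4/r!$. The total variation distance is at most half the $L^2$-distance.

\smallskip d) Draw $t$ triples independently and uniformly from $\{1,\dots,u\}^3$, where $u=t/300$. Call $k\ge2$ of them \emph{stuck} if every value which occurs in some position occurs there at least twice. They then use at most $k/2$ values in each position. For $k\le2u$ the expected number of stuck $k$-sets is at most
\[
\Big(\frac{\ee t}k\Big)^k\bigg[\Big(\frac{2\ee u}k\Big)^{k/2}\Big(\frac k{2u}\Big)^k\bigg]^3=\big(C\sqrt{k/t}\big)^k.
\]
For small $\beta$ the sum over $2\le k\le\beta t$ is less than $1$, so some choice has no such set. Its triples are distinct, and among any $k\le\beta t$ of them there is one with an entry that no other shares in that position. The value of an additive function at this triple can be changed without affecting the others. Induction on $k$ completes the proof.
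\end{proof}

\subsection{Proofs and auxiliary results for Section~\ref{sec:stats}}

We prove Theorem~\ref{thm:pilot}. Throughout, $\lambda=Np$ with strictly positive $p\in\E$, and $\Lambda=\log(KN)$. We first find a large set of cells on which no single cell is influential. This is a form of outlier removal in the sense of \cite{DV04}. On this set we solve likelihood equations with complex weights, in the spirit of Stefanski's \cite{Ste89} use of imaginary noise for unbiased estimation.

\begin{definition}
Let $\mu\in[0,\infty)^\X$. A set $H\subset\X$ is a \emph{$\kappa$-core} for $\mu$ if
\begin{equation}\label{eq:core}
\max_{x\in H}v(x)^2\le\kappa\sum_{x\in H}\mu_xv(x)^2\qquad\text{for all }v\in V.
\end{equation}
\end{definition}

Equivalently, each $x\in H$ has \emph{leverage} $\ell_x=\sup\{v(x)^2:v\in V,\ \sum_H\mu v^2\le1\}\le\kappa$. Unions of $\kappa$-cores are $\kappa$-cores, so every set $H$ contains a largest one, $\core(H,\mu,\kappa)$. Leverages increase when cells are deleted. Hence the largest core is obtained, in polynomial time, by deleting cells with $\ell_x>\kappa$ one at a time.

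\begin{lemma}\label{lem:mass}
For $\kappa\le1$ we have $\lambda\big(\X\setminus\core(\X,\lambda,\kappa)\big)\le CD\Lambda/\kappa$.
\end{lemma}

\begin{proof}
Let $\X'=\{x:\lambda_x\ge1/K\}$, so that $\lambda(\X\setminus\X')\le1$. For $H\subset\X'$ let $a'(x)$ be the integer coordinates of $a(x)$ in a basis of the lattice $\mathbb Z^D\cap\operatorname{span}a(H)$, and put
\[
\Theta(H)=\det\sum_{x\in H}\ee K\lambda_x\,a'(x)a'(x)^\top,\qquad\Theta(\emptyset)=1.
\]
This does not depend on the basis, and $\Theta(H)\ge1$ by the Cauchy--Binet formula. The lattice has covolume at least $1$, so $\Theta(H)$ is at most the product of the non-zero eigenvalues of $\sum_H\ee K\lambda_xa(x)a(x)^\top$. Thus $\Theta(H)\le(\ee KND)^D$.

We claim that $\Theta(H\setminus\{x\})\le\ee^{-\lambda_x\ell_x}\Theta(H)$. If the deletion of $x$ preserves the span, then $\Theta$ is multiplied by $1-\lambda_x\ell_x$. Otherwise, extend a basis of the smaller lattice to one of the larger lattice. This shows $\Theta(H)=\ee K\lambda_xj^2\,\Theta(H\setminus\{x\})$ with an integer $j\ne0$, and the claim follows from $\lambda_x\ell_x\le1$. Consequently, the cells deleted on the way from $\X'$ to its largest core have total intensity at most $\kappa^{-1}D\log(\ee KND)$.
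\end{proof}

\begin{lemma}\label{lem:findcore}
Let $R=\lceil\log_2(100N)\rceil$ and $\kappa=c\Lambda^{-3}$, where $c$ is sufficiently small. From $R$ Poisson samples of size $N$ one can compute a set $H$ which, with probability at least $0.98$, is a $3\kappa$-core for $\lambda$ and contains $\core(\X,\lambda,\kappa)$. Moreover, $H$ is always a $1$-core for the counts of the last sample.
\end{lemma}

\begin{proof}
Let $\eta=1/(4R)$. For a fixed set $H$, a threshold $\kappa'$ and Poisson counts $Y$, we first show that
\begin{equation}\label{eq:sandwich}
\core(H,\lambda,\ee^{-\eta}\kappa')\subset\core(H,Y,\kappa')\subset\core(H,\lambda,\ee^{\eta}\kappa')
\end{equation}
with probability at least $1-2K\exp(-c\eta^2/\kappa')$.

The matrix Chernoff bound \cite[Thm.~1.1]{Tro12} states the following. If independent positive semidefinite $d\times d$ matrices have norm at most $\kappa'$ and their sum has the identity as its mean, then the smallest eigenvalue of the sum is less than $1-\delta$ with probability at most $d\exp(-\delta^2/(2\kappa'))$. It extends to Poisson sums by binomial approximation. On the left-hand set of \eqref{eq:sandwich}, each observation contributes to the form $\sum Yv^2$ a matrix whose norm, relative to $\sum\lambda v^2$, is its leverage. So with the stated probability $\sum Yv^2\ge\ee^{-\eta}\sum\lambda v^2$ on this set for all $v\in V$, which is the first inclusion.

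For the second inclusion, we reduce $H$ to the right-hand set of \eqref{eq:sandwich} in a non-random way. If the current set $H'$ is not an $\ee^\eta\kappa'$-core for $\lambda$, there are $v\in V$ and $x\in H'$ with $\max_{H'}|v|=v(x)=1$ and $\sum_{H'}\lambda v^2<\ee^{-\eta}/\kappa'$, and we delete $x$. The exponential Markov inequality gives
\[
\Pp\Big(\sum_{H'}Yv^2\ge1/\kappa'\Big)\le\exp\big(-(\eta-1+\ee^{-\eta})/\kappa'\big).
\]
Outside this event, $x$ lies in no $\kappa'$-core for $Y$ inside $H'$. There are at most $K$ deletions, and \eqref{eq:sandwich} follows.

Now put $H_0=\X$. In round $k=1,\dots,R$ choose $\kappa_k$ from $\{\kappa\ee^{(4k-3)\eta},\kappa\ee^{(4k-1)\eta}\}$ by a fair coin, draw new counts $Y^{(k)}$, and put $H_k=\core(H_{k-1},Y^{(k)},\kappa_k)$. We output $H=H_R$. For the analysis let
\[
I_k=\core(H_{k-1},\lambda,\ee^{-\eta}\kappa_k),\qquad O_k=\core(H_{k-1},\lambda,\ee^\eta\kappa_k),\qquad I_0=\emptyset,\quad O_0=\X.
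\]
Let $E_k$ be the event that $I_j\subset H_j\subset O_j$ for all $j\le k$. By \eqref{eq:sandwich} and the choice of $\kappa$, we have $\Pp(E_R)\ge0.99$. The thresholds increase from round to round, so on $E_{k-1}$ we have $I_{k-1}\subset I_k\subset O_k\subset O_{k-1}$. Moreover, the two outcomes of the coin give disjoint sets $O_k\setminus I_k$. Hence $\Ee[\lambda(O_k\setminus I_k)\One_{E_k}]$ is at least halved in each round, and it is at most $N2^{-R}\le0.01$ for $k=R$.

With probability at least $0.98$, therefore, $E_R$ holds and $\lambda(O_R\setminus H_R)\le1$. Then $H_R\supset I_1\supset\core(\X,\lambda,\kappa)$. Since $O_R$ is an $\ee\kappa$-core for $\lambda$, we also get
\[
\max_{O_R}v^2\le\ee\kappa\Big(\sum_{H_R}\lambda v^2+\max_{O_R}v^2\Big),
\]
which implies \eqref{eq:core} for $H_R$ with the constant $3\kappa$.
\end{proof}

Let $H$ be fixed, and let $U$ be the complex span of the restrictions of $V$ to $H$. Let $x_1,x_2,\dots$ be those observations of a new Poisson sample of size $N$ which fall into $H$. Attach to them iid weights $w_j=2\ee^{\ii\vartheta_j}$, where $\vartheta_j$ has the density $(1+\cos\vartheta)/(2\pi)$ on $[0,2\pi]$. Then
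\begin{equation}\label{eq:weights}
\Ee w_j=1\qquad\text{and}\qquad\Ee w_j^k=0\quad\text{for }k\ge2.
\end{equation}
We look for $z\in U$ with
\begin{equation}\label{eq:likelihood}
\sum_{x\in H}\ee^{z(x)}a(x)=\sum_jw_j\,a(x_j).
\end{equation}

\begin{lemma}\label{lem:complex}
Let $H$ be a $\kappa$-core for $\lambda$, where $\kappa\le c$. With probability at least $1-4K\ee^{-c/\kappa}$, equation \eqref{eq:likelihood} has a solution with $\max_H|z-\log\lambda|<1/2$.
\end{lemma}

\begin{proof}
Use the inner product $\langle u,u'\rangle=\sum_H\lambda u\overline{u'}$, and let $\Pi$ be the orthogonal projection onto $U$. By \eqref{eq:core}, $\|u\|_\infty\le\sqrt\kappa\|u\|$ on $U$. The real functions $\phi_x=\Pi(\One_{\{x\}}/\lambda_x)$ satisfy
\[
\langle u,\phi_x\rangle=u(x)\ \text{ for }u\in U,\qquad\|\phi_x\|\le\sqrt\kappa,\qquad\sum_{x\in H}\lambda_x\phi_x=1.
\]
For $z=\log\lambda+\xi$, equation \eqref{eq:likelihood} reads $\Psi(\xi):=\Pi\ee^\xi=\sum_jw_j\phi_{x_j}$.

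Since $\re\ee^\zeta\ge1/6$ for $|\zeta|\le1$, we have
\[
\re\langle\Psi(\xi)-\Psi(\xi'),\xi-\xi'\rangle\ge\tfrac16\|\xi-\xi'\|^2\qquad\text{on }\{\xi\in U:\|\xi\|_\infty<1\}.
\]
So $\Psi$ maps this set onto an open set, and it has a holomorphic inverse $\Phi$ with Lipschitz constant $6$. If $\|\xi\|_\infty\le1/2$, the open ball of radius $1/(2\sqrt\kappa)$ about $\xi$ lies in the domain of $\Psi$. Hence $\Phi$ is defined on the open ball of radius $1/(12\sqrt\kappa)>2\sqrt\kappa$ about $\Psi(\xi)$.

Give the observations iid uniform arrival times $t_j\in[0,1]$ and put
\[
y_t=(1-t)+\sum_{t_j\le t}w_j\phi_{x_j},\qquad\xi_t=\Phi(y_t).
\]
Then $\xi_0=0$. The jumps of $y_t$ have norm at most $2\sqrt\kappa$, so $\xi_t$ is well defined up to and including the first time $\tau$ at which $\|\xi_t\|_\infty\ge1/2$. It suffices to bound $\Pp(\tau\le1)$.

In a state $\xi=\Phi(y)$ before $\tau$, the process has drift $-\Phi'(y)1$, and it makes the jump $\delta_x=\Phi(y+w\phi_x)-\Phi(y)$ at rate $\lambda_x$. Expanding in powers of $w$ and using \eqref{eq:weights} gives $\Ee\delta_x=\Phi'(y)\phi_x$. Thus $\sum_x\lambda_x\Ee\delta_x=\Phi'(y)1$ cancels the drift, and $\xi_{t\wedge\tau}$ is a bounded martingale. Its jumps satisfy $\|\delta_x\|\le12\sqrt\kappa$ and $\|\delta_x\|_\infty\le12\kappa$.

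Next we bound the rate $Q(u)=\sum_x\lambda_x\Ee|\delta_x(u)|^2$ of the quadratic variation at a cell $u\in H$. Put $g=\Phi'(y)^*\phi_u\in U$, so that $\|g\|^2\le36\kappa$. The identity $\Psi(\xi+\delta_x)-\Psi(\xi)=w\phi_x$ gives
\[
\delta_x(u)=\langle\Psi'(\xi)\delta_x,g\rangle=w\,\overline{g(x)}-\big\langle\ee^\xi(\ee^{\delta_x}-1-\delta_x),g\big\rangle.
\]
Since $|\ee^\xi(\ee^{\delta_x}-1-\delta_x)|\le2|\delta_x|^2$ pointwise, the Cauchy--Schwarz inequality yields
\[
|\delta_x(u)|^2\le8|g(x)|^2+8\|\delta_x\|^2\sum_{u'\in H}\lambda_{u'}|g(u')|^2|\delta_x(u')|^2.
\]
Multiply by $\lambda_x$, take expectations and sum over $x$. This gives $\max Q\le C\kappa+C\kappa^2\max Q$, and so $\max Q\le C\kappa$.

A real martingale which starts at $0$, has jumps bounded by $J$ and has predictable quadratic variation at most $\sigma^2$ reaches the level $b>0$ with probability at most $\exp(-b^2/(2(bJ+\sigma^2)))$, see \cite[Lem.~2.1]{vdG95}. We apply this with $b=1/3$ to $\pm\re\xi_{t\wedge\tau}(u)$ and $\pm\im\xi_{t\wedge\tau}(u)$ for all $u\in H$, and obtain $\Pp(\tau\le1)\le4K\ee^{-c/\kappa}$.
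\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pilot}]
Take $H$ from Lemma~\ref{lem:findcore}, and let $Y$ be the last counts used there. By Lemmas~\ref{lem:mass}--\ref{lem:complex}, with probability at least $0.97$ we have $\lambda(\X\setminus H)\le CD\Lambda^4$, and \eqref{eq:likelihood} has a solution $z^*$ with $\max_H|z^*-\log\lambda|<1/2$. With probability at least $0.98$ we also have $|Y|\le2N$, and $\lambda_x\ge1/(100K)$ whenever $Y_x>0$. Assume all of this. Then $z^*$ and $0$ belong to the polyhedron
\[
\mathcal Z=\big\{z\in U:\ |\im z|\le1\text{ and }\re z\le\log(2N)\text{ on }H,\ \ \re z\ge-\log(200K)\text{ on }H\cap\{Y>0\}\big\}.
\]
Let $F(z)$ be the Euclidean projection of $\ee^z-\sum_jw_j\One_{\{x_j\}}$ onto $U$. This map is known from the data, $F(z^*)=0$, and $F$ has Lipschitz constant $2N$ on $\mathcal Z$ in the Euclidean norm $\|\cdot\|_2$. Since $H$ is a $1$-core for $Y$, all $z,z'\in\mathcal Z$ satisfy
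\[
\re\sum_H\big(F(z)-F(z')\big)\overline{(z-z')}\ge\frac{\cos1}{400KN}\sum_HY|z-z'|^2\ge\gamma\|z-z'\|_2^2,\qquad\gamma:=\frac{\cos1}{400K^2N}.
\]
For the same reason the diameter of $\mathcal Z$ is polynomial in $K$ and $N$. Consequently, the map which sends $z$ to the point of $\mathcal Z$ closest to $z-\gamma F(z)/(4N^2)$ is a contraction with factor $(1-\gamma^2/(4N^2))^{1/2}$ and fixed point $z^*$. Each step is a convex quadratic program, and inverse polynomial precision suffices in each step. After polynomially many steps, starting from $0$, we obtain $z$ with $\max_H|z-z^*|\le1/2$.

The algorithm always performs this fixed number of steps. It outputs $\pil_x=\ee^{\re z(x)}$ for $x\in H$ and $\pil_x=\infty$ otherwise. On the events above, $\ee^{-1}\le\pil_x/\lambda_x\le\ee$ for all $x\in H$, which proves the theorem.
\end{proof}

\end{document}
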